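\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cS}{{\cal S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{{\bf 1}_{\{#1\}}}
\newcommand{\tP}{\tilde P}
\newcommand{\tQ}{\tilde Q}

\begin{document}

\title{The genealogy of the survivors determines the life history}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The individuals of a Crump--Mode--Jagers population lead i.i.d.\ lives, each made of a lifespan and a point process of births, with arbitrary dependence. The reconstructed tree at time $T$ is the genealogy of a Bernoulli sample of the individuals then alive. It shows neither deaths nor extinct lineages. We prove that its law at a single time $T$, conditional on being nonempty, determines the whole law of the life up to age $T$. We assume that the sampling probability is known, and impose mild conditions on young individuals. The inversion is explicit, and rests on the stack of pending births carried along by the contour of the tree.

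For a large class of binary life laws, which includes birth--death models with age-dependent rates, the result still holds when one is not told which branch at each node is the mother's. In the supercritical case, one large tree is enough. We also characterize splitting trees by the independence of their coalescence times, and give two examples where identification fails.
\end{abstract}

\section{Introduction}

In a Crump--Mode--Jagers (CMJ) population, individuals lead independent and identically distributed lives. A life consists of a lifespan and of the ages at which children are born. These may depend on one another in any way, and we call their joint distribution the \emph{life law}. Stop the population at time $T$, keep each living individual with probability $\rho$, and draw the genealogy of those kept. The result is the \emph{reconstructed tree} \cite{NMH}, the object to which molecular data on species, cells or infections give access. It records no death, and no birth whose issue has died out. How much of the life law can be read from it?

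For \emph{splitting trees} \cite{GK}, in which births occur at a constant rate, the answer follows from Lambert's theorem that the contour of the tree is a L\'evy process \cite{L}. Extending \cite{P}, he deduced that the coalescence times of consecutive survivors are i.i.d., with a law given by the scale function of that process. The birth rate and the lifespan distribution can be recovered from the scale function, and this underlies the inference methods of \cite{LS,ALS}. The L\'evy structure is lost as soon as fertility depends on age or on earlier births, as it does in models proposed to explain the imbalance of real phylogenies \cite{HHSS}. There is also a reason to expect a negative answer in general. When rates may depend on absolute time, a whole function can be changed without affecting the reconstructed tree, even for Markovian birth--death processes \cite{KI,LS,LP}.\\

We show that this does not happen when the life law stays the same over time, however complicated it is. \emph{Given $\rho$, the law of the plane reconstructed tree at one time $T$, conditional on being nonempty, determines the life law up to age $T$} (Theorem \ref{thm:main}). In particular it determines the law of the complete tree, extinct lineages included. The result holds among all life laws that we call \emph{regular}. In these, the number of births at young ages is unbounded but has finite moments, and no early history condemns an individual to die without further issue. Clutches are allowed. Regularity holds, for instance, whenever the birth and death rates are bounded functions of the whole past of the individual and the birth rate is positive.

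A plane tree tells, at each node, which branch is the mother's, and real data do not. For binary life laws we remove this information under one more condition (Theorem \ref{thm:unoriented}). The condition holds for age-dependent birth and death rates, whether or not the age of the mother is reset at each birth, and for a broad class of random rates. In the supercritical case, the same conclusions follow from a single tree as $T\to\infty$ (Theorem \ref{thm:one}).\\

Let us explain the method. When the contour visits an individual, some daughters of that individual and of her ancestors are still waiting to be explored. We call them the \emph{stack}. For every life law, the mean law of the stack solves a renewal equation which can be inverted. The reconstructed tree shows only a thinning of the stack: a birth that occurred $r$ time units ago is seen with probability $p(r)$, the probability that a newborn has a sampled descendant at time $r$. So the only obstruction is the unknown function $p$, as in the time-dependent case. Now a burst of $k$ simultaneous, or nearly simultaneous, births has the same probability whenever it occurs, but it is seen $r$ time units later with a probability of order $p(r)^k$. Letting $k\to\infty$ separates $p$ from everything else.

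The stack is not new. It is a form of the exploration process of Le Gall and Le Jan \cite{LGLJ}, and close relatives appear in \cite{LPo} for Galton--Watson genealogies and in \cite{SS} for CMJ forests. The injectivity of thinning is classical. What we add is the use of the stack for inversion, the recovery of $p$, and the recovery of the orientation. Apart from splitting trees, the closest results that we know are the identifiability of piecewise constant rates \cite{LT}, the generic identifiability of multitype pure-birth models \cite{DAR}, and the nonparametric estimation of an age-dependent division rate when the complete tree is observed \cite{HO}. We know of no earlier result for an arbitrary age-dependent birth rate with unobserved deaths. We do not treat heritable traits, and we give no rate of convergence.\\

Section 2 contains the definitions. In Section 3 we introduce the stack and invert it, for an arbitrary life law. In Section 4 we recover first the function $p$, and then the orientation. Section 5 treats age-dependent models, the case of one large tree, a converse to Lambert's description of the genealogy of splitting trees, and two counterexamples. A reader mainly interested in the statements can go from Section 2.2 to Definition \ref{dfn:regular}, Theorems \ref{thm:main} and \ref{thm:unoriented}, and Section 5.

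\section{Preliminaries on trees and configurations}

\subsection{Lives and chronological trees}

A \emph{life} is a pair $\lambda=(\zeta,\xi)$. Here $\zeta\in(0,\infty]$ is the lifespan, and $\xi$ is the list $0<\sigma_1\le\sigma_2\le\cdots<\zeta$ of ages at childbearing, with finitely many terms in each bounded set. We write $\xi(I)$ for the number of terms in $I$, and put $\sigma_j=\infty$ if there are fewer than $j$ births.

A \emph{life law} is a probability $P$ on lives, with expectation $E$, whose mean measure $\mu(I):=E\,\xi(I)$ is nonzero and finite on bounded sets. It is \emph{binary} if a.s.\ no two births occur at the same age. The life \emph{stopped at age $a$} consists of $\zeta\wedge a$ and of the births at ages less than $a$. It generates a $\sigma$-field ${\cal F}_a$. Two life laws \emph{agree up to age $T$} if they coincide on ${\cal F}_T$.

\begin{rem}
Requiring mothers to outlive their births is only a convention. An individual who dies while giving birth, as in a Bellman--Harris process, can be identified with one of her newborns. This does not change the tree as a metric space.
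\end{rem}

Individuals are finite words of positive integers, $\emptyset$ being the ancestor and $uj$ the $j$-th daughter of $u$. They have i.i.d.\ lives with law $P$. Independently, each is \emph{marked} with probability $\rho\in(0,1]$. Birth dates are given by $\alpha(\emptyset)=0$ and $\alpha(uj)=\alpha(u)+\sigma_j(u)$, and only words with a finite birth date are individuals. We say that $u$ is \emph{alive} at level $\tau$ if $\alpha(u)<\tau\le\alpha(u)+\zeta(u)$. Each individual counts among her own descendants.

Since $\mu(\{0\})=0$, the renewal measure $U:=\sum_{k\ge0}\mu^{*k}$ is finite on bounded sets. Hence the number of individuals born before any given level has finite mean.

We rank individuals in the contour order of \cite{L}. A mother comes first, and is followed by the descendants of her daughters, taken by \emph{decreasing} index. Suppose that $v$ precedes $w$, that $u$ is their most recent common ancestor, and that $w$ descends from $uj$. The \emph{coalescence level} of $v$ and $w$ is then $\alpha(uj)$.

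\subsection{The reconstructed tree}

The \emph{survivors} at level $\tau$ are the marked individuals alive at $\tau$. Let $x_1,\ldots,x_n$ be the ranked survivors, and let $a_i$ be the coalescence level of $x_i$ and $x_{i+1}$. When $n\ge1$, the sequence
$$
a=(a_1,\ldots,a_{n-1})\in\bA:=\bigsqcup_{k\ge0}(0,\infty)^k
$$
is the \emph{(plane) reconstructed tree} at level $\tau$. It encodes the genealogy, since $x_i$ and $x_k$ coalesce at level $\min(a_i,\ldots,a_{k-1})$. We call the indices $1,\ldots,n-1$ its \emph{nodes}, and $\tau-a_j$ the \emph{depth} of node $j$. Set
$$
p(\tau):=\mathbb{P}(n\ge1),\qquad Q_\tau:=\mbox{law of $a$ conditional on $n\ge1$}.
$$
We call $p$ the \emph{survival curve}. We also let $\Theta_\tau(\lambda,\cdot)$ be the law of $a$ restricted to $\{n\ge1\}$ when the ancestor is given the life $\lambda$, all other lives having law $P$. Objects relating to a second life law $\tP$ carry a tilde. The value of $\rho$ is always the same for both laws.

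\begin{lem}
\label{lem:cont}
For every $T>0$, $p_*(T):=\inf_{\tau\le T}p(\tau)$ is positive, and $p(0+)=\rho$. The function $p$ is left-continuous. The maps $\tau\mapsto Q_\tau$ and $\tau\mapsto\Theta_\tau(\lambda,\cdot)$ are left-continuous in total variation.
\end{lem}

\paragraph{Proof.}
Since $\mu\ne0$, with positive probability some line of descent goes beyond level $T$. Such a line has a member alive at each $\tau\le T$, whence $p_*(T)>0$. As $\tau\downarrow0$, the ancestor is alive and childless at $\tau$ with probability tending to 1, so that $p(0+)=\rho$. Finally, given $\tau$, a.s.\ no birth or death occurs in $[\tau',\tau)$ for $\tau'$ close enough to $\tau$. The survivors and their coalescence levels are then the same at $\tau'$ and at $\tau$.\hfill$\Box$

\subsection{Thinning}

A \emph{configuration} is a finite multiset of positive numbers. For a finite signed measure $M$ on configurations and a measurable function $g$ with $|g|\le1$, we write
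$$
M[g]:=\int M(ds)\prod_{t\in s}g(t).
$$
The values $M[g]$, $0\le g\le1$, determine $M$, by expansion in homogeneous terms and polarization.

\begin{lem}
\label{lem:thin}
Let $q$ be measurable with values in $[c,1]$, where $c>0$. If $M[1-qu]=0$ for every measurable $u$ with values in $[0,1]$, then $M=0$.
\end{lem}

\paragraph{Proof.}
Fix $g$ with values in $[0,1]$. For complex $z$ with $|z-1|\le1$, we have $|1-z(1-g)|=|g+(1-g)(1-z)|\le1$. Hence $z\mapsto M[1-z(1-g)]$ is analytic in the disc $|z-1|<1$. It vanishes for $0<z\le c$, as seen by taking $u=z(1-g)/q$. So it vanishes at $z=1$.\hfill$\Box$

\section{The stack}

In this section, $P$ is an arbitrary life law.

\subsection{Definition}

Let $\cS(v)$ be the set of the elder sisters of $v$ and of her ancestors, where `elder' means `of smaller index'.

\begin{dfn}
If $v$ is alive at level $\tau$, her \emph{stack} $\cS(v,\tau)$ consists of $\cS(v)$ and of the daughters of $v$ born before $\tau$. We let $s(v,\tau)$ be the configuration of their birth dates, and we set
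$$
M_\tau:=\EE\sum_{v\ {\rm alive\ at}\ \tau}\delta_{s(v,\tau)} .
$$
\end{dfn}

The individuals alive at $\tau$ who come after $v$ are exactly the living descendants of the members of $\cS(v,\tau)$. When these members are ranked, their birth dates are nonincreasing, and we call the first one the \emph{top} of the stack. An individual is \emph{visible} at $\tau$ if one of her descendants is a survivor.

Part of the stack can be read from the reconstructed tree. For $a=(a_1,\ldots,a_{n-1})$ and $1\le i\le n$, let $s_i$ be the configuration of weak running minima
$$
s_i:=\{a_j:\ j\ge i,\ a_j=\min(a_i,\ldots,a_j)\}.
$$
The \emph{right subtree} $R_j\in\bA$ of node $j$ is the maximal run of entries larger than $a_j$ that immediately follows $a_j$, with $a_j$ subtracted from each entry. The \emph{left subtree} $L_j$ is defined symmetrically. Last, let
$$
\Lambda_\tau:=\int Q_\tau(da)\sum_j\delta_{\tau-a_j}
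$$
be the mean measure of the depths of nodes.

\begin{lem}
\label{lem:visible}
(i) The configuration $s_i$ consists of the birth dates of the visible members of $\cS(x_i,\tau)$. The right subtrees of the corresponding nodes are the reconstructed trees issued from these members.

(ii) For every measurable $u$ with values in $[0,1]$,
\begin{equation}
\label{eq:thin}
p(\tau)\int Q_\tau(da)\sum_{i=1}^n\prod_{t\in s_i}(1-u(t))=\rho\,M_\tau\big[1-p(\tau-\cdot)\,u\big].
\end{equation}

(iii) We have
\begin{equation}
\label{eq:right}
\int Q_\tau(da)\sum_j\delta_{(\tau-a_j,R_j)}(dr,dR)=\Lambda_\tau(dr)\,Q_r(dR).
\end{equation}
\end{lem}

\paragraph{Proof.}
(i) Let $w_1,w_2,\ldots$ be the ranked visible members of $\cS(x_i,\tau)$. The survivors after $x_i$ come in blocks, the $m$-th block being made of the descendants of $w_m$. The first survivor of that block coalesces with her predecessor at level $\alpha(w_m)$. Coalescence levels inside the block are strictly larger. Since $\alpha(w_m)$ is nonincreasing in $m$, (i) follows.

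(ii) Fix a word $v$, and condition on the lives of $v$ and of her ancestors. These determine whether $v$ is alive at $\tau$, as well as $\cS(v,\tau)$. The mark of $v$ and the trees issued from the members of the stack remain independent. A member born at date $t$ is visible with probability $p(\tau-t)$. Summing over $v$ gives \eqref{eq:thin}.

(iii) To node $j$, associate the individual $w$ whose birth date is, by definition, the coalescence level of $x_j$ and $x_{j+1}$. This is a bijection from the nodes onto the individuals $w=uk$ such that
\begin{equation}
\label{eq:node}
\mbox{$w$ is visible, and either $u$ is a survivor or some $uk'$ with $k'>k$ is visible.}
\end{equation}
The subtree $R_j$ is the reconstructed tree issued from $w$. The date $\alpha(w)$ and the second condition in \eqref{eq:node} are independent of the lives and marks of the descendants of $w$. Summing over $w$ gives \eqref{eq:right}.\hfill$\Box$

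\subsection{Inversion}

\begin{thm}
\label{thm:inversion}
The measures $(M_\tau)_{\tau\le T}$ determine the life law up to age $T$. Consequently, so do the laws $(Q_\tau)_{\tau\le T}$ together with the survival curve on $(0,T]$.
\end{thm}

\paragraph{Proof.}
The second assertion follows from the first, by \eqref{eq:thin} and Lemmas \ref{lem:cont} and \ref{lem:thin}.

For $w\ne\emptyset$, let $e(w)$ be the configuration of the birth dates of $\cS(w)\cup\{w\}$, so that $\max e(w)=\alpha(w)$. Define the finite measures
$$
N:=\EE\sum_{0<\alpha(w)<T}\delta_{e(w)},\qquad
C:=E\sum_{j:\,\sigma_j<T}\delta_{\{\sigma_1,\ldots,\sigma_j\}},\qquad
A_\tau:=P\big(\zeta\ge\tau,\ \xi\cap(0,\tau)\in\cdot\,\big).
$$
We recover in turn $N$, then $C$ and $A_\tau$, and finally $P$.

Let $w=uj$ be born before $\tau$. Let $v(w,\tau)$ be the last individual born before $\tau$ in the sequence
$$
u,\quad u(j+1),\quad u(j+1)1,\quad u(j+1)11,\ \ldots
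$$
By the definition of the stack, an individual alive at $\tau$ has $w$ on top of her stack if and only if she is $v(w,\tau)$. In that case $s(v,\tau)=e(w)$. When $\tau$ is close enough to $\alpha(w)$, the individual $v(w,\tau)$ is either $u$ or a sister born at the same date as $w$, and she is alive at $\tau$.

Let $\tau_m(w)$ be the first multiple of $T/m$ strictly larger than $\alpha(w)$. We obtain
$$
\sum_{k=1}^m M_{kT/m}\Big(\,\cdot\ ;\ s\ne\emptyset,\ \max s\ge\tfrac{(k-1)T}{m}\Big)
=\EE\sum_{0<\alpha(w)<T}\ind{v(w,\tau_m(w))\ {\rm alive\ at}\ \tau_m(w)}\,\delta_{e(w)} .
$$
By dominated convergence,
\begin{equation}
\label{eq:flux}
N=\lim_{m\to\infty}\sum_{k=1}^m M_{kT/m}\Big(\,\cdot\ ;\ s\ne\emptyset,\ \max s\ge\tfrac{(k-1)T}{m}\Big)
\end{equation}
in total variation.

Next, for a nonempty configuration $e$ with maximum $t$ and any configuration $s$, let $e\circ s$ be obtained by removing one copy of $t$ from $e$ and adding the points $t+s$. This operation is associative on nonempty configurations, and maxima add up. Extend it bilinearly to measures, discarding configurations whose maximum is at least $T$. Decomposing according to the daughter of the ancestor from whom an individual descends, we get
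\begin{equation}
\label{eq:renewal}
N=C+C\circ N,\qquad
M_\tau=A_\tau+\int_{\{\max e<\tau\}}C(de)\ \delta_e\circ M_{\tau-\max e}.
\end{equation}
The norm $\|D\|:=\int e^{-\theta\max s}\,|D|(ds)$ is submultiplicative for $\circ$, and $\|N\|<1$ for $\theta$ large. Therefore
\begin{equation}
\label{eq:series}
C=N-N\circ N+N\circ N\circ N-\cdots,
\end{equation}
and the second equation in \eqref{eq:renewal} then gives $A_\tau$ for all $\tau\le T$.

Finally, the restriction of $C$ to configurations with $j$ points is the law of $(\sigma_1,\ldots,\sigma_j)$ on $\{\sigma_j<T\}$. So $C$ gives the law of $\xi\cap(0,\tau)$ for each $\tau\le T$. No birth occurs after death, so
$$
P(\zeta<\tau,\ \xi\in\cdot\,)=P(\xi\cap(0,\tau)\in\cdot\,)-A_\tau,\qquad\tau\le T.
$$
These measures determine $P$ on $\{\zeta<T\}$. On $\{\zeta\ge T\}$, the law of the stopped life is given by $A_T$.\hfill$\Box$

\section{Recovering the life law from the survivors}

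Theorem \ref{thm:inversion} requires the plane tree at all levels, and the survival curve. We now extract all of this from the tree at one level.

\subsection{Regular life laws}

\begin{dfn}
\label{dfn:regular}
A life law is \emph{regular} if the following two conditions hold.

(R1) For every sufficiently small $\eps>0$, the variable $\xi((0,\eps))$ is unbounded and has finite moments of all orders.

(R2) For every $T>0$, there are $c,\eps_0>0$ such that, for each $a\in(0,\eps_0]$,
$$
P\big(\zeta\ge T\ \mbox{ or }\ \xi([a,T))\ge1\ \big|\ {\cal F}_a\big)\ge c\qquad\mbox{a.s.\ on }\{\zeta\ge a\}.
$$
\end{dfn}

Suppose, for example, that births and death occur at rates which depend on the past of the individual and are bounded on bounded age intervals. Then (R2) holds. If in addition the birth rate is positive at young ages, then (R1) holds too.

\begin{lem}
\label{lem:support}
Under (R1), $\Lambda_T$ charges every nonempty open subinterval of $(0,T)$.
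\end{lem}

\paragraph{Proof.}
The measure $\mu$ charges $(0,\eps)$ for every $\eps$, so $U$ charges every open interval of $(0,\infty)$. Given an open interval $I\subset(0,T)$, choose an open interval $I'\subset I$ and $\eps>0$ with $I'+(0,\eps)\subset I$. With positive probability, some individual $u$ is born in $I'$ and has $\sigma_2(u)<\eps$, and both $u1$ and $u2$ are visible at $T$. By \eqref{eq:node}, $\alpha(u1)\in I$ is then the level of a node.\hfill$\Box$

\subsection{The survival curve}

For a function $w\ge0$ and a configuration $s$, let $\langle w\rangle_k(s)$ be the sum of $w(t_1)\cdots w(t_k)$ over all ordered $k$-tuples of distinct points of $s$. Repeated points count as distinct. Set $\ell_k(\eps):=\int\langle1\rangle_k\,dM_\eps$.

\begin{lem}
\label{lem:compare}
Let $P$ be regular and $T>0$. There is $c_1>0$ such that the following holds for all sufficiently small $\eps$. For every $k\ge1$ we have $0<\ell_k(\eps)<\infty$. For every $r\in[\eps,T]$ and every bounded measurable $w\ge0$,
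\begin{equation}
\label{eq:compare}
c_1\int\langle w\,p(r-\cdot)\rangle_k\,dM_\eps
\ \le\ p(r)\int Q_r(da)\sum_{i:\,a_i<\eps}\langle w\rangle_k(s_i)
\ \le\ \int\langle w\,p(r-\cdot)\rangle_k\,dM_\eps .
\end{equation}
\end{lem}

\paragraph{Proof.}
Take $\eps\le\eps_0$ so small that $\mu((0,\eps))<1$ and (R1) applies. The individuals born before $\eps$ belong to a subcritical Galton--Watson tree with offspring distribution $\xi((0,\eps))$. Its total progeny $Z$ has finite moments of all orders, because the offspring distribution has. Hence $\ell_k(\eps)\le\EE Z^{k+1}<\infty$. With positive probability, the ancestor has a $(k+1)$-th daughter before $\eps$, and this daughter has a descendant alive at $\eps$. The stack of that descendant has at least $k$ members, so $\ell_k(\eps)>0$.

For $u$ alive at $\eps$, say that a survivor at level $r$ \emph{stems from} $u$ if she is $u$, or descends from a daughter of $u$ born at a date $\ge\eps$. Each survivor $x_i$ stems from exactly one such $u$. The members of $\cS(x_i,r)$ born before $\eps$ are those of $\cS(u,\eps)$. Moreover, $s_i\subset(0,\eps)$ if and only if $x_i$ is the last survivor stemming from $u$. Since $\max s_i=a_i$ and $s_n$ is empty, the middle term of \eqref{eq:compare} equals
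$$
\EE\sum_{u\ {\rm alive\ at}\ \eps}\ind{{\rm a\ survivor\ stems\ from}\ u}\ \langle w\rangle_k\big(\mbox{dates of the members of $\cS(u,\eps)$ visible at $r$}\big).
$$

Fix $u$. Condition on the lives of her strict ancestors, and on her own life stopped at age $\eps-\alpha(u)$. The two factors above are then independent, and the second has mean $\langle w\,p(r-\cdot)\rangle_k(s(u,\eps))$. By (R2), with conditional probability at least $c$, either $u$ is alive at $r$ or she has a daughter born in $[\eps,r)$. So the first factor has a conditional mean between $c_1:=c\,p_*(T)$ and $1$.\hfill$\Box$

\begin{prop}
\label{prop:curve}
Let $P$ be regular, and set
$$
V_k(r,\eps):=\int Q_r(da)\sum_{i:\,a_i<\eps}\langle1\rangle_k(s_i).
$$
Then for all $r,r'>0$,
\begin{equation}
\label{eq:curve}
\frac{p(r)}{p(r')}=\lim_{\eps\downarrow0}\ \limsup_{k\to\infty}\left(\frac{V_k(r,\eps)}{V_k(r',\eps)}\right)^{1/k}.
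\end{equation}
\end{prop}

\paragraph{Proof.}
Let $\underline p(r)$ and $\overline p(r)$ be the infimum and the supremum of $p$ on $(r-\eps,r)$. Lemma \ref{lem:compare}, with $w=1$ and $T=\max(r,r')$, gives
$$
c_1\,\underline p(r)^k\,\ell_k(\eps)\le p(r)\,V_k(r,\eps)\le\overline p(r)^k\,\ell_k(\eps),
$$
and the same holds for $r'$. The factor $\ell_k(\eps)$ is positive and finite, and it cancels in the ratio. So the upper limit in \eqref{eq:curve} lies between $\underline p(r)/\overline p(r')$ and $\overline p(r)/\underline p(r')$. Let $\eps\downarrow0$ and use the left-continuity of $p$.\hfill$\Box$

\subsection{The plane tree}

\begin{thm}
\label{thm:main}
Let $P$ and $\tP$ be regular life laws. If $Q_T=\tQ_T$ for some $T>0$, then $P$ and $\tP$ agree up to age $T$.
\end{thm}

\paragraph{Proof.}
By \eqref{eq:right}, $\Lambda_T=\tilde\Lambda_T$ and $Q_r=\tQ_r$ for $\Lambda_T$-a.e.\ $r$. Such $r$ are dense in $(0,T)$ by Lemma \ref{lem:support}. By left-continuity, $Q_r=\tQ_r$ for all $r\le T$. Proposition \ref{prop:curve} then shows that $\tilde p/p$ is constant on $(0,T]$. The constant is 1, because $p(0+)=\tilde p(0+)=\rho$. We conclude with Theorem \ref{thm:inversion}.\hfill$\Box$

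\begin{rem}
If $\rho$ is unknown, the theorem says that at most one regular life law, up to age $T$, fits the tree for each value of $\rho$. This remaining parameter cannot be identified, even for constant rates \cite{S}.
\end{rem}

\subsection{The unoriented tree}

In this subsection life laws are binary, so that two equal entries of $a$ are always separated by a smaller one. Each node then has exactly two subtrees. A function on $\bA$ is \emph{symmetric} if it is unchanged when the two subtrees of any node are exchanged. The \emph{unoriented image} $K^\circ$ of a measure $K$ is its restriction to the $\sigma$-field of symmetric Borel sets. This $\sigma$-field is countably generated.

When $\sigma_j<\infty$, let $\theta_j\lambda:=\big(\zeta-\sigma_j,(\sigma_i-\sigma_j)_{i>j}\big)$ be the residual life after the $j$-th birth. The next condition asks that the law of a newborn lie in the closed linear span of the laws of young mothers.

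\begin{dfn}
A binary life law satisfies \emph{(Y)} if the following holds for all $\eps,T>0$. Let $F$ be a bounded ${\cal F}_T$-measurable function such that, for every $j\ge1$,
$$
E\big(F(\theta_j\lambda)\mid\sigma_1,\ldots,\sigma_j\big)=0\quad\mbox{a.s.\ on }\{\sigma_j<\eps\}.
$$
Then $E\,F(\lambda)=0$.
\end{dfn}

\begin{thm}
\label{thm:unoriented}
Let $P$ and $\tP$ be regular binary life laws, and assume that $P$ satisfies (Y). If $Q_T^\circ=\tQ_T^\circ$ for some $T>0$, then $P$ and $\tP$ agree up to age $T$.
\end{thm}

We need some notation. Let $t_1<t_2<\cdots$ be the points of $s_1$, that is, the levels of the nodes on the lineage of the first survivor. Let $L^{(i)}$ and $R^{(i)}$ be the subtrees of the node at level $t_i$. A probability $K$ on trees with entries less than $r$ is \emph{$P$-admissible at height $r$} if, conditional on $s_1$, the trees $R^{(i)}$ are independent with respective laws $Q_{r-t_i}$. We use three facts.

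First, mixtures of admissible laws are admissible. Second, if $K$ is admissible at height $r$, then given $t_1=t$ the trees $L^{(1)}$ and $R^{(1)}$ are independent, $R^{(1)}$ has law $Q_{r-t}$, and the law of $L^{(1)}$ is admissible at height $r-t$. Both facts are immediate from the definition. Third, $\Theta_r(\lambda,\cdot)$ is admissible after normalization, whenever it is nonzero, and hence so is $Q_r$. This follows from Lemma \ref{lem:visible}(i), because the event $\{x_1=v\}$ does not involve the trees issued from $\cS(v,r)$.

The left subtree of the node associated with $w=uk$ in \eqref{eq:node} is the reconstructed tree generated by the residual life of $u$ after her $k$-th birth. So \eqref{eq:right} can be refined to
\begin{equation}
\label{eq:nodes}
\int Q_T(da)\sum_j\delta_{(T-a_j,L_j,R_j)}(dr,dL,dR)=\Lambda_T(dr)\,\nu_r(dL)\,Q_r(dR),
\end{equation}
where $\nu_r$ is $P$-admissible at height $r$. Write $\nu\odot Q:=\nu\otimes Q+Q\otimes\nu$. The law $Q_T^\circ$ determines $\Lambda_T$, and it determines $\nu_r^\circ\odot Q_r^\circ$ for $\Lambda_T$-a.e.\ $r$.

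\paragraph{Claim 1.}
If four probability measures satisfy $\nu\odot Q=\tilde\nu\odot\tQ$, then $(\nu,Q)$ equals $(\tilde\nu,\tQ)$ or $(\tQ,\tilde\nu)$.

\paragraph{Claim 2.}
If $Q_r^\circ=\tQ_r^\circ$ for all $r\le T$, then $Q_T=\tQ_T$.

\paragraph{Proof of Claim 1.}
For every bounded $\varphi$, the pairs $(\nu(\varphi),Q(\varphi))$ and $(\tilde\nu(\varphi),\tQ(\varphi))$ have the same sum and the same product. So they are equal up to order. The space of bounded functions is thus the union of two linear subspaces, one for each order, and it must equal one of them.\hfill$\Box$

\paragraph{Proof of Claim 2.}
Let $K$ be $P$-admissible and $\tilde K$ be $\tP$-admissible, at the same height $r\le T$, with $K^\circ=\tilde K^\circ$. The level $t_1$ of the lowest node has the same law under both. Given $t_1=t$, Claim 1 and the equality $Q^\circ_{r-t}=\tQ^\circ_{r-t}$ show that the two laws of $L^{(1)}$ have the same unoriented image. They are again admissible. By iteration, $s_1$ has the same law under $K$ and $\tilde K$.

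In particular, $s_1$ has the same law under $Q_r$ and $\tQ_r$, for all $r\le T$. By admissibility, the restriction of $Q_r$ to trees with at most $n$ tips is determined by this law and by the restrictions of the $Q_{r-t}$ to trees with fewer than $n$ tips. The claim follows by induction on $n$.\hfill$\Box$

\paragraph{Proof of Theorem \ref{thm:unoriented}.}
By Claim 2 and Theorem \ref{thm:main}, it is enough to show that $Q_r^\circ=\tQ_r^\circ$ for all $r\le T$. Suppose not. By left-continuity, there is a nonempty interval $J=(r_-,r_+)\subset(0,T)$ such that $Q_r^\circ\ne\tQ_r^\circ$ for all $r\in J$. We shall show that at heights in $J$ the young mothers under $P$ behave like the newborns under $\tP$, and then use (Y).

Call a $P$-admissible law \emph{double} if its unoriented image is also that of a $\tP$-admissible law at the same height. By \eqref{eq:nodes} and Claim 1, $Q_r^\circ=\tilde\nu_r^\circ$ for $\Lambda_T$-a.e.\ $r\in J$. By Lemma \ref{lem:support}, $Q_r$ is therefore double for a dense set of $r\in J$.

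Now let $K$ be double at height $r\in J$, and apply Claim 1 at its lowest node. For a.e.\ $t$ with $r-t\in J$, the law of $L^{(1)}$ given $t_1=t$ has unoriented image $\tQ^\circ_{r-t}$. In particular this law is double again. By iteration, given $t_1,\ldots,t_k$ with $r-t_k\in J$, the tree $L^{(k)}$ has unoriented law $\tQ^\circ_{r-t_k}$.

Fix a bounded symmetric function $\varphi$. For measurable $f$ and $g$ with values in $[0,1]$, and for $r<r_+$, set
$$
G_r(f,g):=p(r)\int Q_r(da)\sum_k\Big(\prod_{i<k}f(t_i)\Big)\,g(t_k)\,\ind{r-t_k>r_-}\Big(\varphi(L^{(k)})-\tQ_{r-t_k}(\varphi)\Big).
$$
We have just seen that $G_r=0$ for a dense set of $r\in J$, and $G_r=0$ trivially for $r\le r_-$. The function $r\mapsto G_r(f,g)$ is left-continuous. This follows as in Lemma \ref{lem:cont} by dominated convergence, since the number of terms in the sum is at most the number of births before $T$. Hence $G_r=0$ for all $r<r_+$.

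We now isolate the births of the ancestor. For $h\le T$, set
$$
F_h(\lambda):=\int\Theta_h(\lambda,da)\big(\varphi(a)-\tQ_h(\varphi)\big).
$$
This function is bounded, ${\cal F}_T$-measurable in $\lambda$, and left-continuous in $h$. Fix $r\in J$, and put $p_i:=p(r-\sigma_i)$. The nodes on the lineage of $x_1$ are of two kinds.

A node of the first kind is a birth $\sigma_j$ of the ancestor such that daughter $j$ is visible and $\theta_j\lambda$ generates a survivor. The nodes below it are the births of the visible daughters $i<j$. Nodes of the second kind occur when the ancestor is not a survivor. They lie in the tree issued from her last visible daughter $j$. Conditionally on everything outside the tree of daughter $j$, they contribute a multiple of
$$
G_{r-\sigma_j}\big(f(\sigma_j+\cdot),\,g(\sigma_j+\cdot)\big)=0 .
$$
So the contribution of the first kind vanishes as well, which reads
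$$
E\sum_{j:\,r-\sigma_j\in J}\Big(\prod_{i<j}\big(1-p_i(1-f(\sigma_i))\big)\Big)\,g(\sigma_j)\,p_j\,F_{r-\sigma_j}(\theta_j\lambda)=0 .
$$
For fixed $g$, apply Lemma \ref{lem:thin} to the signed measure of $\{\sigma_1,\ldots,\sigma_{j-1}\}$ that appears here. Since $g$ is arbitrary and $p_j>0$, we get for every $j$
$$
E\big(F_{r-\sigma_j}(\theta_j\lambda)\mid\sigma_1,\ldots,\sigma_j\big)=0\quad\mbox{a.s.\ on }\{r-\sigma_j\in J\}.
$$

Take a regular version of the conditional law of $\theta_j\lambda$, and let $r$ range over the rationals of $J$. Almost surely, the left-continuous function $h\mapsto E(F_h(\theta_j\lambda)\mid\sigma_1,\ldots,\sigma_j)$ vanishes on a dense subset of $(r_-,r_+-\sigma_j)$. So it vanishes on the whole of this interval. Fix $h\in J$, and apply (Y) to $F_h$ with $\eps=r_+-h$. We obtain
$$
0=E\,F_h(\lambda)=p(h)\big(Q_h(\varphi)-\tQ_h(\varphi)\big).
$$
As $\varphi$ is an arbitrary bounded symmetric function, $Q_h^\circ=\tQ_h^\circ$. This contradicts $h\in J$.\hfill$\Box$

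\section{Consequences and counterexamples}

\subsection{Age-dependent speciation and extinction}

Let $b$ and $d$ be nonnegative, locally integrable functions on $[0,\infty)$, with $\int_0^\eps b>0$ for all $\eps>0$. We consider three families of binary life laws.
\begin{itemize}
\item[(a)] \emph{Asymmetric speciation.} An individual of age $a$ gives birth at rate $b(a)$ and dies at rate $d(a)$.
\item[(b)] \emph{Symmetric speciation.} The same, except that the argument $a$ is reset to 0 at each birth. This is a binary Bellman--Harris process in which the chance of splitting may depend on the age.
\item[(c)] \emph{Random rates.} As in (a), with $(b,d)$ drawn at random for each individual. We assume that a.s.\ $b(0+)$ exists and is positive. We also assume that, for each $T$, $\int_0^Td$ is bounded by a constant and $\sup_{[0,T]}b$ has a finite exponential moment.
\end{itemize}

\begin{cor}
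In each of these cases, $Q_T^\circ$ determines the life law up to age $T$ among all regular binary life laws. In cases (a) and (b), it determines $b$ and $d$ a.e.\ on $(0,T)$.
\end{cor}

\paragraph{Proof.}
The births before death form a Poisson process in case (a), a renewal process in case (b), and a Cox process in case (c). Condition (R1) follows. Whatever the past, death before both age $T$ and the next birth is avoided with probability at least $\exp(-\int_0^Td)$, which gives (R2).

Let $F$ be as in (Y). In case (b), $\theta_1\lambda$ has law $P$ given $\sigma_1$, so $EF=0$. In case (a), given $\sigma_j=t$, the residual life has the law $P^t_{b,d}$ associated with the rates $b(t+\cdot)$ and $d(t+\cdot)$. Translations are continuous in $L^1_{\rm loc}$, so $P^t_{b,d}\to P^0_{b,d}$ in total variation on ${\cal F}_T$ as $t\downarrow0$. Again $EF=0$.

In case (c), for all $k\ge1$ and all small $\delta$,
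$$
0=E\big(F(\theta_k\lambda);\,\sigma_k<\delta\big)=\EE\int_{0<t_1<\cdots<t_k<\delta}b(t_1)\cdots b(t_k)\,e^{-\int_0^{t_k}(b+d)}\,P^{t_k}_{b,d}(F)\,dt_1\cdots dt_k .
$$
Multiply by $k!/\delta^k$ and let $\delta\downarrow0$. Dominated convergence gives $\EE\big(b(0+)^k\,P^0_{b,d}(F)\big)=0$ for all $k\ge1$. Consider the signed measure $m(dx):=\EE\big(P^0_{b,d}(F);\,b(0+)\in dx\big)$ on $(0,\infty)$. The measure $x\,m(dx)$ has an exponential moment and all its moments vanish, so $m=0$. Hence $EF=m((0,\infty))=0$.

Theorem \ref{thm:unoriented} thus applies in all three cases. In cases (a) and (b), $b$ and $d$ are the hazard rates of the first event of a life.\hfill$\Box$\\

Condition (Y) fails for some natural models. One is the Markovian epidemic model with a latent period, in which every newborn is latent and every mother is infectious. Theorem \ref{thm:main} applies to it, but Theorem \ref{thm:unoriented} does not.

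\subsection{One large tree}

In practice one observes a tree, and not its law. Let $P$ be a regular binary life law, and assume that there are $0<\theta<\eta$ with
\begin{equation}
\label{eq:malthus}
\int e^{-\eta t}\mu(dt)=1\qquad\mbox{and}\qquad\int e^{-\theta t}\mu(dt)<\infty .
\end{equation}
This holds for instance if the mean number of offspring exceeds 1 and the birth rate is bounded. From the reconstructed tree at level $\tau$, form the empirical measure
$$
{\cal E}_\tau:=\frac1n\sum_{j=1}^{n-1}\delta_{(\tau-a_j,L_j,R_j)} .
$$
Its unoriented image ${\cal E}^\circ_\tau$ is obtained by forgetting the orientation of the two subtrees and their order. It is a function of the unoriented tree.

\begin{thm}
\label{thm:one}
Almost surely on non-extinction, ${\cal E}_\tau$ converges weakly to a deterministic measure ${\cal E}$ as $\tau\to\infty$. Let $\tP$ be another regular binary life law satisfying \eqref{eq:malthus}, with its own constants. If ${\cal E}=\tilde{\cal E}$, then $P=\tP$. If $P$ satisfies (Y), the same conclusion follows from ${\cal E}^\circ=\tilde{\cal E}^\circ$.
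\end{thm}

\paragraph{Proof.}
We use Nerman's ratio theorem \cite[Theorem 6.3 and Section 7]{N}; see also \cite[Section 5]{HJ}. A \emph{characteristic} is a nonnegative c\`adl\`ag random function of age, zero at negative ages, which may depend on the lives and marks of all the descendants of an individual. Let $\mu$ be non-lattice and satisfy \eqref{eq:malthus}. Let $\chi$ and $\psi$ be characteristics such that $\sup_te^{-\theta t}\chi(t)$ and $\sup_te^{-\theta t}\psi(t)$ are integrable, with $\int e^{-\eta t}\,\EE\psi(t)\,dt>0$. The theorem states that, a.s.\ on non-extinction,
$$
\frac{\sum_u\chi_u(\tau-\alpha(u))}{\sum_u\psi_u(\tau-\alpha(u))}\ \longrightarrow\
\frac{\int_0^\infty e^{-\eta t}\,\EE\chi(t)\,dt}{\int_0^\infty e^{-\eta t}\,\EE\psi(t)\,dt}.
$$
By passing to left limits, the same holds for the left-continuous versions of $\chi$ and $\psi$.

Here $\mu$ is non-lattice by (R1). Let $\psi(t)$ be the indicator that the individual is marked and alive at age $t$. Let $\Phi\ge0$ be bounded and continuous on $[0,\infty)\times\bA\times\bA$. Let $\chi(t)$ be the sum of $\Phi(\mbox{depth},\mbox{left subtree},\mbox{right subtree})$ over the nodes that come from her own births, in the tree reconstructed $t$ time units after she was born. These functions are left-continuous with right limits. Moreover,
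$$
\sup_te^{-\theta t}\chi(t)\le\|\Phi\|_\infty\sum_je^{-\theta\sigma_j},
$$
which is integrable. The ratio in Nerman's theorem is ${\cal E}_\tau(\Phi)$. Using a countable convergence-determining family of functions $\Phi$, we obtain the convergence, with
$$
{\cal E}(dr,dL,dR)=\kappa\,e^{-\eta r}\,p(r)\,dr\ E\Big(\sum_je^{-\eta\sigma_j}\,\Theta_r(\theta_j\lambda,dL)\Big)\,Q_r(dR)
$$
for a constant $\kappa>0$.

The expectation in this formula has positive mass for each $r$, since $P(\sigma_2<\infty)>0$. So ${\cal E}$ has the form $\Lambda(dr)\,\nu_r(dL)\,Q_r(dR)$, where $\nu_r$ is admissible and $\Lambda$ charges every interval. The proofs of Theorems \ref{thm:main} and \ref{thm:unoriented} use their hypothesis on $Q_T$ only through \eqref{eq:right}, \eqref{eq:nodes} and Lemma \ref{lem:support}. They therefore apply with ${\cal E}$ in place of \eqref{eq:nodes}, for every $T$.\hfill$\Box$

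\subsection{A converse for splitting trees}

The life law of a splitting tree with finite birth rate $b$ is the one in which, given $\zeta$, births form a Poisson process of rate $b$ on $(0,\zeta)$. Lambert \cite{L} proved that the node depths are then i.i.d. We show that no other regular life law produces i.i.d.\ atomless depths.

\begin{thm}
Let $P$ be regular. Assume that under $Q_T$ the depths $T-a_1,T-a_2,\ldots$ are distributed as a sequence of i.i.d.\ variables in $(0,\infty]$, stopped before its first term $\ge T$. Assume that their common law $H$ has no atom in $(0,T)$. Then $P$ agrees up to age $T$ with the life law of a splitting tree.
\end{thm}

\paragraph{Proof.}
By \eqref{eq:right} and Lemma \ref{lem:support}, $Q_r$ has the same description, with $r$ in place of $T$, for a dense set of $r$. By left-continuity, it does for all $r\le T$.

The points $r-t$, $t\in s_i$, are the record values of the depths from index $i$ on. The records of an i.i.d.\ sequence with atomless law form a Poisson process with intensity $\gamma(dh):=H(dh)/H([h,\infty])$ \cite{Sh}. Here they are independent of the event $\{n\ge i\}$. Set $\beta(dh):=\gamma(dh)/p(h)$.

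Take $w=1/p(r-\cdot)$ in Lemma \ref{lem:compare}. The middle term of \eqref{eq:compare} is then $\beta((r-\eps,r))^k$ times a positive constant that does not depend on $k$. Taking $k$-th roots gives
$$
\beta((r-\eps,r))=\lim_{k\to\infty}\ell_k(\eps)^{1/k}
$$
for all small $\eps$ and all $r\in[\eps,T]$. The right-hand side does not depend on $r$, so $\beta(dh)=b\,dh$ on $(0,T)$ for some constant $b$.

Let $\Pi_r$ be the law of a Poisson process of rate $b$ on $(0,r)$, and let $m(r)$ be the mean number of individuals alive at $r$. By \eqref{eq:thin} and Lemma \ref{lem:thin}, $M_r=m(r)\,\Pi_r$. For a function $y$, write $[y]$ for the measure $\int_0^Ty(t)\,dt\int\Pi_t(ds)\,\delta_{s\cup\{t\}}$. Then $[y]\circ[z]=[y*z]$, by the independence of Poisson increments. Formula \eqref{eq:flux} gives $N=[bm]$. By \eqref{eq:series}, $C=[y]$, where $y=b(m-y*m)$. By \eqref{eq:renewal}, $A_\tau=(m-y*m)(\tau)\,\Pi_\tau$.

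The total mass of $A_\tau$ is $P(\zeta\ge\tau)$. Hence $A_\tau=P(\zeta\ge\tau)\,\Pi_\tau$ and $y(t)=b\,P(\zeta\ge t)$ a.e. These are the measures $A_\tau$ and $C$ of the splitting tree with birth rate $b$ and the same lifespan distribution as $P$. The last step in the proof of Theorem \ref{thm:inversion} shows that they determine the life law up to age $T$.\hfill$\Box$

\subsection{Two counterexamples}

The first example shows that unboundedness in (R1) cannot be dropped, even if the plane tree is known at all levels. The second shows that (Y) cannot be dropped. We do not claim that the other hypotheses are optimal.

\paragraph{Bounded sibships.}
In this example, individuals have at most one daughter, and a mother dies at rate 3 after giving birth. Under $P$, the first event of a life is a birth at age $a$ with density $e^{-2a}$, or a death with density $e^{-2a}$. Under $\tP$, these two densities are
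$$
e^{-3a/2}\qquad\mbox{and}\qquad e^{-3a/2}-\tfrac52e^{-5a/2}+2e^{-3a}.
$$
The second is positive, since $1-\frac52y^2+2y^3>0$ on $[0,1]$, and the two masses add up to 1. Both laws satisfy (R2). The mean numbers of offspring are $1/2$ and $2/3$. We claim that $Q_T=\tQ_T$ for all $T$.

On $\{\sigma_1<\infty\}$ we have $d\tP/dP=e^{\sigma_1/2}$. A direct computation gives
$$
P(\zeta\ge\tau)=2e^{-2\tau}-e^{-3\tau},\qquad\tP(\zeta\ge\tau)=e^{\tau/2}\,P(\zeta\ge\tau).
$$
The population is a chain $u_0,u_1,\ldots$, born at dates $S_0<S_1<\cdots$. Consider the event that $u_{i_1},\ldots,u_{i_k}$, with $i_1<\cdots<i_k$, are among the survivors at $T$ and span a given tree. It depends on the life of $u_{i_k}$ only through her being alive at $T$. So passing from $P$ to $\tP$ multiplies its measure by $e^{S_{i_k}/2}\,e^{(T-S_{i_k})/2}=e^{T/2}$.

By M\"obius inversion, a bounded function of the reconstructed tree which vanishes for $n=0$ is a sum, over nonempty sets of survivors, of a function of the tree they span. The sum of the absolute values of the terms is $O(3^n)$. This bound is integrable, because under both laws the chain grows at a rate of at most 1. Hence $\tilde p(T)\,\tQ_T=e^{T/2}p(T)\,Q_T$, which proves the claim.

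\paragraph{Exchanging mother and daughter.}
Let $g_0(a)=e^{-2a}$. Let $g_1\ne g_0$ be a positive continuous function which has the same integral as $g_0$ and equals it on $[1,\infty)$. A lineage of type $i\in\{0,1\}$ ends after a time $a$, either by dying, with density $g_i(a)$, or by splitting into one lineage of each type, with density $e^{-2a}$.

Let $P$ be the life law in which newborns have type 0 and mothers continue with type 1. Let $\tP$ be the life law in which these roles are exchanged. Both are binary and regular, and they do not agree up to age 1. Their unoriented trees differ only through the type of the initial lineage. For $T\ge1$, the two types have the same splitting density and the same probability of lasting until $T$. Therefore $Q_T^\circ=\tQ_T^\circ$ for all $T\ge1$.

\end{document}
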